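\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\allowdisplaybreaks

\title{Two-mass tadpoles and the $\rho$ parameter\\ beyond elliptic polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three elliptic curves occur in the four-loop two-mass tadpoles of the $\rho$
parameter, which has raised the question of whether elliptic multiple
polylogarithms can express these integrals. We prove that they cannot, for any
choice of elliptic curves and algebraic arguments. For the QCD corrections with
the largest number of quark loops we determine, at every loop order $L\geq2$,
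the least genus of the curves from whose periods the result can be built by
integration. It equals $\min(L-2,3)$. A single hyperelliptic curve of genus
three, which covers all three elliptic curves, suffices at all orders.
\end{abstract}

\section{Introduction}
The $\rho$ parameter \cite{Ross} compares the strengths of the neutral and
charged weak currents. Its leading corrections come from top and bottom quarks,
through
\begin{align}
  \Delta\rho=\frac{\Sigma_Z(0)}{m_Z^2}-\frac{\Sigma_W(0)}{m_W^2}\,.
\end{align}
They reduce to tadpole integrals that depend on the ratio $x=m_b/m_t$. The
one-loop term is due to Veltman \cite{Veltman}, and the two-loop QCD correction
is polylogarithmic \cite{TwoLoop}. For $x=0$ the four-loop QCD correction is
also known \cite{FourLoop}. For $x\neq0$ two elliptic curves enter at three
loops \cite{Grigo,Blumlein,ABDM}. No integral at that order involves both, and
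the result can be written in terms of elliptic multiple polylogarithms (eMPLs)
\cite{ABDM}.

Abreu, Behring, McLeod and Page \cite{ABMP} surveyed the maximal cuts at four
loops. They found a third elliptic curve in the integral $I_8^{(4)}$, a
necklace made of one $tt$, one $bb$ and one $bt$ bubble. They checked
numerically that the curves are not isogenous, and noticed that the
differential equations couple them. On this basis they suggested that eMPLs
might not suffice. They also pointed out that necklaces with more masses have
maximal cuts of higher genus (see also Ref.~\cite{Bree}), whereas two masses
give at most genus one.

Integration kernels that mix two elliptic curves are known from top-pair
production \cite{ACW,MW} and from three-loop banana integrals \cite{DM}. A
coupling in a differential equation does not settle the question, however. It
may disappear in another basis, and the geometry of an integral can be simpler
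than one representation suggests \cite{GenusDrop}. The closest impossibility
result that we know is due to Brown and Duhr \cite{BD}. Assuming the period
conjecture, they showed that a non-trivial extension attached to an elliptic
curve prevents a certain double integral from being polylogarithmic. We will
also use non-trivial extensions, but between different curves. Since we study
functions of $x$, no conjecture is needed.

To make the question precise, let $C$ be a smooth projective curve over a
finite extension of $\CC(x)$. Its \emph{period field} is generated over that
extension by the periods of the differentials of the first and second kind. A
function is \emph{Liouvillian over $C$} if it can be reached from this field in
finitely many steps, each of which adjoins a primitive, the exponential of a
primitive, or an algebraic element. We define the \emph{genus} $g(f)$ of a
function $f(x)$ as the least $g$ such that $f$ is an algebraic function of $x$
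and of finitely many functions, each Liouvillian over some curve of genus at
most $g$. Different functions may use different curves.

Multiple polylogarithms with algebraic arguments have genus zero. Iterated
integrals of meromorphic modular forms have genus at most one, since their
kernels are algebraic functions times powers of a period. The same holds for
eMPLs whose arguments come from algebraic points of the curve. Indeed, their
differentials consist of shorter eMPLs and coefficients of the Kronecker
function \cite{Symbol}. These coefficients are built from algebraic functions,
periods and incomplete elliptic integrals, and the latter solve the
Picard-Fuchs system with an algebraic source. Hence $g(f)\geq2$ excludes every
algebraic expression in all these functions, on any number of elliptic curves.

Let $\delta_L(x)$ be the coefficient of $\alpha_s^{L-1}C_FT_F^{L-2}$ in
$\Delta\rho/(N_cG_Fm_t^2)$. This is the gauge-invariant part of the $L$-loop
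correction with the most quark loops. We use the $\overline{\mathrm{MS}}$
scheme at $\mu=m_t$ and allow any number $n_l$ of massless flavours in the
gluon self energy. We will prove that
\begin{align}
  g\big(I_8^{(4)}\big|_{d=2}\big)=2\,,\qquad\qquad
  g(\delta_L)=\min(L-2,3)\quad\text{for all }L\geq2\,.
  \label{eq:main}
\end{align}
Thus eMPLs fail at four loops, and from five loops on even genus two fails.

\section{Analysis}
We first write the necklaces and $\delta_L$ as one-fold integrals over bubbles,
which gives the upper bounds in Eq.~\eqref{eq:main}. We then derive a condition
that the monodromy of a function of low genus must satisfy. Finally, we show
that the successive cuts of the bubbles violate it.

\paragraph{Building blocks.}
We set $m_t=1$ and denote the squared Euclidean momentum through a bubble by
$s$. The labels $q=t,b,w$ stand for the mass pairs
$(m_1,m_2)=(1,1),(x,x),(1,x)$. In $d=2$ the bubbles are proportional to
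$\lambda_q=\ell_q/r_q$, where
\begin{align}
  r_q^2=[s+(m_1-m_2)^2]\,[s+(m_1+m_2)^2]\,,\qquad
  \ell_q=\log\frac{s+m_1^2+m_2^2+r_q}{2m_1m_2}\,.
\end{align}
Both partial derivatives of $\ell_q$ are rational multiples of $1/r_q$.
Continuation along a closed loop in $(s,x)$ acts, with correlated signs, as
\begin{align}
  r_q\to\pm r_q\,,\qquad \ell_q\to\pm\ell_q+2\pi i\,n_q\,,\qquad n_q\in\ZZ\,.
  \label{eq:dihedral}
\end{align}
We refer to the five points $s=0,-4x^2,-(1\pm x)^2,-4$ as thresholds and call
their complement $U\subset\CC$. They are distinct for
$x\in\CC\setminus\{0,\pm1,\pm3,\pm\frac13\}$. We write $\Gamma$ for the
fundamental group of this set of values of $x$. The substitution
$(s,x)\to(s/x^2,1/x)$ exchanges $t$ and $b$.

The double covers of the $s$ plane defined by
\begin{align}
  E_1:\ r_br_w\,,\qquad E_2:\ r_tr_w\,,\qquad E_3:\ r_tr_br_w
\end{align}
are the sunrise curve, its twin and the third curve of Ref.~\cite{ABMP}. All
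other products of the $r_q$ give genus zero. Adjoining all three roots gives a
curve $X$ that covers each $E_i$. It has degree eight and five branch points,
so its genus is three by the Riemann-Hurwitz formula. It is hyperelliptic,
because
\begin{align}
  s=\frac{16x^2\xi^2}{[\xi^2-(1-x)^2]\,[\xi^2-(1+x)^2]}
\end{align}
rationalises $r_t$ and $r_b$. Similarly, the pairs $(r_t,r_br_w)$ and
$(r_b,r_tr_w)$ define curves $C_1$ and $C_2$ of genus two, and $C_i$ covers
both $E_i$ and $E_3$.

The cross-ratios of the branch points of the $E_i$ are
\begin{align}
  \kappa_1=\frac{16x^3}{(1-x)^3(1+3x)}\,,\qquad
  \kappa_2(x)=\kappa_1(1/x)\,,\qquad
  \kappa_3=\frac{16x}{(3x-1)(x+3)}\,.
\end{align}
They are not constant, so $\Gamma$ acts on $V_i=H_1(E_i,\CC)$ through a
subgroup of finite index in $\SL_2(\ZZ)$. The local monodromy has infinite
order exactly where $\kappa_i\in\{0,1,\infty\}$. This happens only for
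$E_1,E_2$ at $x=1$, only for $E_1,E_3$ at $x=\frac13$, and only for $E_2,E_3$
at $x=3$. Consequently, for $i\neq i'$,
\begin{align}
  \text{some element of $\Gamma$ has infinite order on $V_i$ and is trivial on
  $V_{i'}$.}
  \label{eq:indep}
\end{align}
In particular, this proves that the three families are pairwise non-isogenous.

We call a \emph{chain integral} any function of the form
\begin{align}
  f(x)=\int_0^\infty\rmd s\,R(s,x)\,\lambda_t^j\,\lambda_b^k\,\lambda_w^l\,
  \log^m\!s\,\log^{m'}\!x\,,\qquad l\in\{0,1\}\,,
  \label{eq:chain}
\end{align}
where $R$ is rational and its finite poles in $s$ lie at thresholds. If the
integral diverges, we restrict it to $[s_0,1/s_0]$ and keep the constant term
of the expansion in $s_0$ and $\log s_0$. The basic examples are the
$(j+k+2)$-loop necklaces in $d=2$,
\begin{align}
  N_{jk}(x)=\int_0^\infty\rmd s\,\lambda_t^j\,\lambda_b^k\,\lambda_w\,.
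\end{align}
Up to constant factors, $N_{01}$ and $N_{11}$ are the integrals $I_1^{(3)}$ and
$I_8^{(4)}$ of Ref.~\cite{ABMP}.

\paragraph{The quark-loop corrections.}
We write $\delta_L$ as an integral over the gluon virtuality, as Smith and
Voloshin did for $m_b=0$ \cite{SV}. Put $n=L-2$. Each diagram is a ring of
$n+1$ quark loops joined by gluons of the same virtuality $s$. The diagrams
with both weak vertices on one loop sum to
$\int\rmd s\,\mathsf w\,\Pi^n$, with a weight function $\mathsf w(s,x)$ and
\begin{align}
  \Pi\propto n_l\Big(\log s-\frac53\Big)+\sum_{q=t,b}
  \left[\frac{(s-2m_q^2)(s+4m_q^2)}{s}\,\lambda_q+\frac{4m_q^2}{s}-\frac53
  +\log m_q^2\right].
\end{align}
The remaining diagrams contain two triangles, each with one $Z$ vertex. At zero
boson momentum every quark loop reduces to tadpoles and bubbles, with rational
coefficients whose poles in $s$ lie at thresholds.

Renormalisation only adds elementary functions. The sum of the quark loops that
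carry weak vertices is finite by gauge invariance, and the coupling
counterterms make $\Pi$ finite. In $d=4-2\ep$, the $s$ integral converges near
$\ep=0$ once we subtract the first terms of the large-$s$ expansion for $s>1$.
The subtracted terms integrate to functions whose Laurent coefficients lie in
$\CC(x)[\log x]$. The mass counterterms also contribute to this ring, because
for this colour factor they multiply only the one-loop result.

We need only the part of $\mathsf w$ that contains the $bt$ bubble. It comes
from the three two-loop diagrams of the $W$ self energy. Let $P$ and $Q$ be the
two quark momenta in Minkowski space, and set $\zeta=2P\cdot Q=P^2+Q^2+s$ and
$D_q(P)=P^2-m_q^2$. With the boson and gluon indices contracted, the Dirac
traces give
\begin{align}
  \frac{-4\,[\zeta^2-(m_t^2+m_b^2)\zeta+4m_t^2m_b^2]}
       {D_t(P)D_b(P)D_t(Q)D_b(Q)}
  +\left\{\frac{4\,[(P^2+m_t^2)\zeta-8m_t^2P^2]}{D_t(P)^2D_b(P)D_t(Q)}
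  +(t\leftrightarrow b)\right\}.
\end{align}
The $O(\ep)$ terms of the traces only add rational functions to $\mathsf w$.
After partial fractioning, the coefficient of the $bt$ bubble is the sum of the
residues at $\{P^2,Q^2\}=\{1,x^2\}$, where $\zeta=s+1+x^2$. It equals
$8(\zeta^2-4x^2)/(1-x^2)^2=8r_w^2/(1-x^2)^2$. The finite part of the $bt$
bubble in four dimensions is $-r_w^2\lambda_w/s$ plus an element of
$\CC(s,x)[\log x]$. The term of $\mathsf w$ with $\lambda_w$ is therefore
proportional to $r_w^4\lambda_w/[(1-x^2)^2s]$. For $x\to0$ this agrees with the
term $(1+s)^3\log(1+s)/s$ in Eq.~(8) of Ref.~\cite{SV}.

It follows that $\delta_L$ is a sum of chain integrals, up to an element of
$\CC(x)[\log x]$. Those with $l=1$ have $j+k+m+m'\leq n$. Those with $l=1$ and
$j+k=n$ have, up to a non-zero constant,
\begin{align}
  R=\frac{r_w^4}{(1-x^2)^2\,s}\left[\frac{(s-2)(s+4)}{s}\right]^j
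    \left[\frac{(s-2x^2)(s+4x^2)}{s}\right]^k .
  \label{eq:R}
\end{align}

\paragraph{Upper bounds.}
The maximal cut of Eq.~\eqref{eq:chain} is an integral of
$\omega=R\,\rmd s/(r_t^jr_b^kr_w^l)$. Let $\mathcal D$ be the operator in
$\partial_x$ of least order that makes $\omega$ exact. It is Fuchsian
\cite{Deligne}, and its solutions are the periods of $\omega$ on the punctured
double cover. Since the residues of $\omega$ are algebraic, these periods are
Liouvillian over the compact double cover. If we apply $\mathcal D$ to $f$ and
integrate by parts, a logarithm is differentiated in every remaining integral.
Thus
\begin{align}
  \mathcal Df=(\text{chain integrals with smaller exponents})
  +(\text{boundary terms in }\CC(x)[\log x])\,.
  \label{eq:de}
\end{align}
By induction and variation of constants, $f$ satisfies a Fuchsian equation and
is Liouvillian over $X$. The same induction shows that $f$ has genus zero if
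$l=0$ or $j=k=0$, that it is Liouvillian over $E_1$ if $j=0$, and that it is
Liouvillian over $E_2$ if $k=0$.

Up to four loops, the only other case is $j=k=l=1$ with $m=m'=0$. The
right-hand side of Eq.~\eqref{eq:de} is then a sum of two functions that are
Liouvillian over $E_1$ and $E_2$, respectively, while $\mathcal D$ belongs to
$E_3$. Solving for each source separately, we write $f$ as a sum of two
functions that are Liouvillian over $C_1$ and $C_2$. This proves the upper
bounds in Eq.~\eqref{eq:main}.

\paragraph{A criterion.}
By a \emph{module} we mean a finite-dimensional representation of $\Gamma$
whose composition factors are either among the $V_i$ or one-dimensional with an
action by signs. For a module $Y$, let $\Phi_iY$ be the smallest submodule such
that $Y/\Phi_iY$ has no factor $V_i$. It exists because the condition is stable
under intersections. Directly from this definition, $\Phi_i$ respects
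inclusions, surjections and sums of submodules. We write $M(f)$ for the vector
space spanned by all branches of a function $f$. Our criterion is the
following.
\begin{quote}\itshape
  Let $f$ satisfy a Fuchsian equation and let $M(f)$ be a module. If
  $g(f)<p\leq3$, then $\Phi_{i_p}\cdots\Phi_{i_1}M(f)=0$ for all distinct
  $i_1,\dots,i_p$.
\end{quote}

The proof does not depend on the labelling of the curves, so we take
$(i_1,\dots,i_p)=(1,\dots,p)$. Suppose that $f$ is an algebraic function of $x$
and of finitely many functions $f_a$. Each $f_a$ is Liouvillian over a curve of
genus less than $p$, with period field $F_a$. Let $G$ be the identity component
of the Zariski closure of $\Gamma$ on $M(f)\oplus V_1\oplus V_2\oplus V_3$. The
Galois group of a Fuchsian equation is the Zariski closure of its monodromy
group \cite{vdPS}. Hence $G$ is the Galois group over a sufficiently large
finite extension $K$ of $\CC(x)$, and we may assume that every $F_a$ is a
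Picard-Vessiot extension of $K$. As $\Gamma$ normalises $G$, the $\Phi_i$ can
equally be formed with $G$-submodules. The space $M(f)$ is a finite sum of
$\Gamma$-translates of $M=\operatorname{span}(Gf)$, so it is enough to treat
$M$.

Let $\Omega$ be the complete Picard-Vessiot closure of $K$. We use two of its
properties \cite{Magid}: every subfield of a finite tower of Picard-Vessiot
extensions of $K$ embeds in $\Omega$, and every differential automorphism of an
intermediate field extends to $\Omega$. We can therefore regard all our
functions as elements of $\Omega$. Moreover, the group $\cG$ of differential
automorphisms of $\Omega$ over $K$ maps onto the Galois group of every
Picard-Vessiot extension of $K$.

Call a normal subgroup of $\cG$ \emph{$i$-large} if it maps onto $\SL(V_i)$.
Since $\mathrm{PSL}_2(\CC)$ is simple, this holds as soon as the image is not
contained in $\{\pm1\}$. The property passes to commutator subgroups and to
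subgroups generated by all powers with a fixed positive exponent. It also
passes to finite intersections, because the intersection of two normal
subgroups contains their commutator. By Eq.~\eqref{eq:indep}, the kernel of the
action on $V_{i'}$ is $i$-large for $i\neq i'$. Hence $\cG$ maps onto
$\SL(V_1)\times\SL(V_2)\times\SL(V_3)$, as in the classical argument of Kolchin
\cite{Kolchin}.

The subgroup that fixes $F_a$ is $i$-large for at least one $i\leq p$.
Otherwise it would act on $V_1,\dots,V_p$ by signs, and the Galois group of
$F_a$ would have $\mathrm{PSL}_2^p$ as an algebraic quotient. This is
impossible, since that group lies in a symplectic group of rank less than $p$.

We now climb the tower that leads from $F_a$ to $f_a$. Suppose that a group $S$
fixes $y'$ or $y'/y$. Then $\sigma\mapsto\sigma y-y$ or
$\sigma\mapsto\sigma y/y$ is a homomorphism from $S$ to an abelian group, so
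$[S,S]$ fixes $y$. If $y$ is algebraic of degree $d$ over a field fixed by $S$,
all $d!$-th powers in $S$ fix $y$. We thus obtain a normal subgroup $S_a$ that
fixes $f_a$ and is $i$-large for some $i\leq p$.

Let $A_i$ be the intersection of those $S_a$ that are $i$-large and of the
kernels of the actions on $V_{i'}$, $i'\neq i$. Then $A_i$ is $i$-large. The
group $A=A_1\cap\dots\cap A_p$ fixes all $f_a$, so $f$ has a finite orbit under
$A$. As $A$ is normal, the same is true of each element of $Gf$. Therefore $A$
acts on $M$ through a finite group. For $p=1$ this shows that $M$ has no factor
$V_1$, as claimed. For $p\geq2$, the group $A$ is trivial on every composition
factor. Its image is then unipotent as well as finite, so $A$ acts trivially on
$M$.

Choose an element of $A_i$ that acts as $-1$ on $V_i$. Its semisimple part on
$M$ is an involution $\sigma_i=1-2e_i$. The projector $e_i$ is the identity on
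the factors $V_i$ and zero on all others. It follows that, for every submodule
$Y$,
\begin{align}
  \Phi_iY=\sum_{h\in G}\,(he_ih^{-1})\,Y\,.
  \label{eq:proj}
\end{align}
All $G$-conjugates of $\sigma_i$ lie in the Zariski closure of the image of
$A_i$, and commutator identities extend to such closures. In what follows each
$\sigma_i$ may be replaced by any of its conjugates.

For $p=2$ we have $[A_2,A_1]\subset A$, so $e_1$ and $e_2$ commute. Their
product is a projector that vanishes on all composition factors, and so
$e_2e_1=0$. Equation~\eqref{eq:proj} gives $\Phi_2\Phi_1M=0$.

For $p=3$ we have $[[A_3,A_2],A_1]\subset A$. The element
$(\sigma_3\sigma_2)^2=[\sigma_3,\sigma_2]$ is unipotent, and its logarithm $J$
commutes with $e_1$. Also $\sigma_2J\sigma_2=-J$, which means $J=e_2J+Je_2$.
Multiplying by $e_1$ on both sides, we find
\begin{align}
  Je_1=(e_1e_2e_1)\,(Je_1)+(Je_1)\,(e_1e_2e_1)\,.
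\end{align}
As $e_1e_2e_1$ is nilpotent, iterating this identity gives $Je_1=0$. This holds
for all conjugates of $e_1$, so $J$ vanishes on $\Phi_1M$. On that submodule
$\sigma_3$ and $\sigma_2$ therefore commute, and the argument for $p=2$ gives
$\Phi_3\Phi_2\Phi_1M=0$. This proves the criterion.

\paragraph{Cuts of chain integrals.}
To apply the criterion, we describe the branches of Eq.~\eqref{eq:chain} by
deforming its contour \cite{Pham}. Let $\cL$ be the local system on $U$ whose
basis consists of the formal monomials
\begin{align}
  \frac{\ell_t^{\,j-u}\,\ell_b^{\,k-v}\,\ell_w^{\,l-c}}{r_t^j\,r_b^k\,r_w^l}\,,
  \qquad 0\leq u\leq j\,,\quad 0\leq v\leq k\,,\quad 0\leq c\leq l\,,
\end{align}
multiplied by at most $m$ powers of $\log s$ and $m'$ powers of $\log x$. The
integers $u,v,c$ count the bubbles that have been cut. By
Eq.~\eqref{eq:dihedral}, the monodromy in $s$ and $x$ is triangular. Its
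diagonal entries are the signs acquired by $r_t^ur_b^vr_w^c$.

Let $H=H_1(U,\Lambda;\cL)$, where $\Lambda=(0,s_0]\cup[1/s_0,\infty)$. Along a
given loop in $x$ no threshold meets $\Lambda$ if $s_0$ is small, so $\Gamma$
acts on $H$. We extend each cycle along $\Lambda$ to the endpoints and take the
finite part of its integral against $R\,\rmd s$. This \emph{period map}
commutes with $\Gamma$. Let $Y_0\subset H$ be the subrepresentation generated
by the physical contour with its integrand. Its image under the period map is
$M(f)$.

Since $U$ is homotopic to a connected graph and $\Lambda$ is not empty, the
functor $H_1(U,\Lambda;\,\cdot\,)$ is exact. The composition factors of $H$ can
therefore be read off from the rank-one pieces of $\cL$. Boundary points in
$\Lambda$ and small loops around punctures only give signs. What remains of
each piece is the homology of its compact double cover. It is non-zero only for
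$c=1$ and
\begin{align}
  (u,v)\equiv(0,1)\rightsquigarrow V_1\,,\qquad
  (u,v)\equiv(1,0)\rightsquigarrow V_2\,,\qquad
  (u,v)\equiv(1,1)\rightsquigarrow V_3\pmod 2\,.
\end{align}
We say that such a point $(u,v)$ has type $1$, $2$ or $3$, respectively. In
particular, $H$ and $M(f)$ are modules, and for $l=0$ they contain no $V_i$.

For $l=1$, let $\cL^{u,v}$ be spanned by the monomials with $c=1$, at least $u$
cut $tt$ bubbles and at least $v$ cut $bb$ bubbles. Put
$H^{u,v}=H_1(U;\cL^{u,v})\subset H$. All rank-one pieces with $c=1$ are
non-trivial, so they have no $H_0$, and $H_1(U;\,\cdot\,)$ is exact on these
systems. Let $(u',v')$ be the smallest point of type $i$ with $u'\geq u$ and
$v'\geq v$. Then $\cL^{u,v}/\cL^{u',v'}$ has no piece of type $i$, and hence
\begin{align}
  \Phi_iH^{u,v}\subset H^{u',v'}\,.
  \label{eq:step}
\end{align}
The same holds with $H$ in place of $H^{0,0}$.

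A \emph{path} $\cP$ is a sequence of points that starts at $(0,1)$ or $(1,0)$,
raises one coordinate by one at each step, and avoids points with both
coordinates even. Let $\Phi_\cP$ apply the $\Phi_i$ in the order in which the
types occur along $\cP$. If $\cP$ ends at $(u,v)$, Eq.~\eqref{eq:step} gives
$\Phi_\cP H\subset H^{u,v}$. This proves the first of the following statements.
\begin{quote}\itshape
  {\upshape(A)} If $\cP$ ends at $(u,v)$, then $\Phi_\cP M(f)=0$ unless $l=1$,
  $j\geq u$ and $k\geq v$.

  {\upshape(B)} Let $l=1$ and $m=m'=0$, and let $\cP$ end at $(u,k)$, where
  $u\in\{j-1,j\}$ is odd. Assume that $R$, apart from integer powers of $s+4$
  and $s+(1-x)^2$, is regular and non-zero at $(s,x)=(-4,3)$. Then
  $\Phi_\cP M(f)\neq0$.
\end{quote}
To prove (B), we say that a submodule $Y$ \emph{reaches} a point $(u,v)$ of
type $i$ if $Y\subset H^{u,v}$ and the projection $H^{u,v}\to V_i$ to the
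leading piece is non-zero on $Y$. We show that the successive $\Phi_i$ carry
$Y_0$ along the path in this sense, and then that the period map does not
vanish at the end.

\paragraph{The first cut.}
Suppose that $\cP$ starts at $(0,1)$. Dividing $\cL$ by the monomials with
$u>0$ or $v>1$ leaves the local system of $N_{01}$, after a rescaling of the
monomials with $v=1$ by $k$. The physical contours correspond to each other.
The homology of this quotient has just one factor $V_1$, which lies at $(0,1)$.
So $\Phi_1Y_0$ reaches $(0,1)$ provided that $M(N_{01})$ contains $V_1$.

This is the familiar appearance of the sunrise curve at three loops, and it is
easily seen in position space. In terms of Bessel functions,
\begin{align}
  \lambda_q=\int_0^\infty\rmd y\,y\,J_0(\sqrt s\,y)K_0(m_1y)K_0(m_2y)\,,\qquad
  N_{01}=2\int_0^\infty\rmd y\,y\,K_0(xy)^3K_0(y)\,.
\end{align}
A small loop around $x=0$ shifts $K_0(xy)$ by $-2\pi iI_0(xy)$ and $\lambda_w$
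by $-2\pi i/r_w$. The triple discontinuity of $N_{01}$ is therefore a non-zero
multiple of
\begin{align}
  \int_0^\infty\rmd y\,y\,I_0(xy)^3K_0(y)
  =\frac1\pi\int_{-4x^2}^0\frac{\rmd s}{|r_b|\,r_w}\,,\qquad 0<x<\tfrac13\,,
\end{align}
where we used
$I_0(xy)^2=\frac1\pi\int_0^\pi\rmd\varphi\,I_0(2xy\sin\frac\varphi2)$. This is
a period of $E_1$, and its branches span $V_1$. If $\cP$ starts at $(1,0)$, we
use $N_{10}(x)=x^{-2}N_{01}(1/x)$ in the same way.

\paragraph{Further cuts.}
Suppose that $Y$ reaches $(u,v)$ and that the next point is $(u,v+1)$, of type
$i$. Then $u$ is odd. We claim that $\Phi_iY$ reaches $(u,v+1)$. Steps that
raise $u$ follow by exchanging $t$ and $b$.

We work with $\bar\cL=\cL^{u,v}/\cL^{u+1,v}$ and the image $\bar Y$ of $Y$ in
its homology. The sections of $\bar\cL$ can be written as polynomials in
$\ell_b$ of degree at most $d=k-v\geq1$, divided by $r_tr_b^kr_w$. We filter
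the homology by this degree. Take $x$ small and divide $U$ along the circle
$|s|=\frac12$. Around this circle $r_t$ changes sign, $r_b$ and $r_w$ do not,
and $\ell_b$ is shifted. The only eigenvalue of the monodromy is $-1$, so the
circle has no homology with coefficients in $\bar\cL$ or in its pieces. The
Mayer-Vietoris sequence gives
\begin{align}
  H_1(U;\bar\cL)=H_{\rm in}\oplus H_{\rm out}\,.
\end{align}
This splitting respects the degree and the monodromy $T$ around $x=0$.

The inner disc contains the thresholds $0$ and $-4x^2$. Each rank-one piece is
branched at exactly one of them, and its homology is spanned by a small loop
around the other. Such a loop vanishes on the compact curve, and $T$ changes it
at most by a sign. Hence $\Theta=\frac12\log T^2$ lowers the degree on
$H_{\rm in}$.

In the outer region $\ell_b+2\log x$ is regular at $x=0$, and the monodromy in
$s$ only translates $\ell_b$. The derivative $\partial=\partial/\partial\ell_b$
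is therefore an endomorphism of $\bar\cL$ there. As $x$ circles the origin,
$\ell_b$ shifts by $-4\pi i$ and the thresholds $-(1\pm x)^2$ make one full
turn about each other. Let $\gamma$ be a loop around this pair. The local
system is trivial along $\gamma$, and the turn is a Dehn twist $1+\nu$, with
$\nu h=\pm\gamma\otimes\langle h,\gamma\rangle$. Here
$\langle h,\gamma\rangle$ is the signed sum of the coefficients of the cycle
$h$ at its crossings with $\gamma$. Clearly $\nu^2=0$ and
$\nu\partial=\partial\nu$. On $H_{\rm out}$ we thus have
\begin{align}
  T=e^{-4\pi i\,\partial}(1+\nu)\,,\qquad
  \Theta^2=(4\pi i)^2\,\partial^2-8\pi i\,\partial\nu\,.
  \label{eq:theta}
\end{align}

The loop $\gamma$ encloses two of the four branch points of each elliptic
curve, so it is non-zero in $V_1$, $V_2$ and $V_3$. Since $Y$ reaches $(u,v)$,
there is an $h\in\bar Y$ whose leading piece has non-zero intersection number
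with $\gamma$. Both $\Theta^2h_{\rm in}$ and $\partial^2h_{\rm out}$ have
degree at most $d-2$. By Eq.~\eqref{eq:theta}, the element $\Theta^2h$ of
$\bar Y$ has degree $d-1$, and its leading piece is a non-zero multiple of
$\gamma$. So the part of $\bar Y$ of degree at most $d-1$ maps onto the factor
$V_i$ at $(u,v+1)$. By Eq.~\eqref{eq:step}, $\Phi_i\bar Y$ lies in this part.
It must also map onto that factor, because $\bar Y/\Phi_i\bar Y$ contains no
$V_i$. This proves the claim.

\paragraph{The last cut.}
We now know that $Y=\Phi_\cP Y_0$ reaches $(u,k)$. Near $x=3$ the thresholds
$-4$ and $-(1-x)^2$ collide. Put $y=s+4$ and $\eta=(1-x)^2-4$, and let $\Delta$
be a small fixed disc with the points $y=0,-\eta$ removed. As $u$ is odd, both
are branch points of the elliptic curve at $(u,k)$. We can therefore choose
$h\in Y$ whose leading piece has non-zero intersection number with
$\partial\Delta$. The part of its period that comes from outside $\Delta$ is
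holomorphic at $\eta=0$.

Inside $\Delta$ we choose the branch of $\ell_t$ for which
$(\ell_t-i\pi)/r_t$ is holomorphic and non-zero. Then
$(\ell_t-i\pi)^{j-u}/(r_t^jr_b^kr_w)$ generates a direct summand of $\cL^{u,k}$
that maps isomorphically to the leading piece. Its homology relative to
$\partial\Delta$ has dimension one. It is spanned by a contour that starts on
$\partial\Delta$, circles $y=0$ and returns. By the choice of $h$, the period
contains a non-zero multiple of the integral along this contour,
\begin{align}
  \int\rmd y\,y^\alpha(y+\eta)^\beta\,\phi(y,\eta)\,,\qquad
  \alpha,\beta\in\ZZ+\tfrac12\,.
  \label{eq:pinch}
\end{align}
Our assumption on $R$ ensures that $\phi$ is holomorphic with $\phi(0,0)\neq0$.

The monodromy around $\eta=0$ adds to Eq.~\eqref{eq:pinch} a non-zero multiple
of the integral over $\partial\Delta$, which is holomorphic in $\eta$. Let
$\tau=\alpha+\beta+1\in\ZZ$. If $\tau\geq0$, the integral over $\partial\Delta$
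begins with $2\pi i\binom{\beta}{\tau}\phi(0,0)\,\eta^\tau$, which is not zero.
If $\tau<0$, rescaling $y$ by $\eta$ shows that Eq.~\eqref{eq:pinch} itself
behaves as $\pm2\,\mathrm B(\alpha+1,-\tau)\,\phi(0,0)\,\eta^\tau$. Euler's
beta function is finite and non-zero at these arguments. In both cases
Eq.~\eqref{eq:pinch} is singular at $\eta=0$, with unipotent monodromy.

For $u=j-1$ there is a second summand, generated by $1/(r_t^jr_b^kr_w)$. It is
branched only at $y=-\eta$ and contributes a multiple of the residue at $y=0$.
This residue changes sign around $\eta=0$, so it cannot cancel the singularity
just found. The period of $h$ is therefore a non-zero element of
$\Phi_\cP M(f)$, which proves (B).

\paragraph{Classification.}
Since $\Phi_iY\subset Y$, omitting factors from $\Phi_\cP$ can only enlarge the
result. Thus if $\Phi_\cP M(f)\neq0$ and $\cP$ contains $p$ different types,
the criterion gives $g(f)\geq p$.

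For $N_{11}$ we apply (B) to the path $(0,1),(1,1)$, which has two types. For
any other $N_{jk}$ with $j,k\geq1$ we may assume $k\geq2$ by symmetry. Let $u$
be the largest odd integer not exceeding $j$. The path that runs from $(0,1)$
to $(u,1)$ and then to $(u,k)$ has all three types. With the upper bounds, we
obtain
\begin{align}
  g(N_{jk})=\min(j+k,3)\qquad\text{for all }j,k\geq1\,.
  \label{eq:necklaces}
\end{align}
This includes necklaces with $j$ and $k$ both even, whose maximal cuts are
algebraic.

The case $j=k=1$ is the first statement in Eq.~\eqref{eq:main}, and it also
constrains the master integrals in $d=4-2\ep$. By dimension shifts
\cite{Tarasov} and integration by parts, $N_{11}$ is a linear combination of
their Laurent coefficients, with coefficients rational in $x$. At least one of
these Laurent coefficients must have genus two or more, and so cannot be
expressed through eMPLs.

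For $\delta_L$ with $n=L-2\geq2$, we take the path
$(0,1),(1,1),\dots,(1,n-1)$. For $n=1$ we take the single point $(1,0)$. By
(A), $\Phi_\cP$ annihilates the module of every term in $\delta_L$ except the
one with $l=1$ and $(j,k)=(1,n-1)$, which we call $f$. Equation~\eqref{eq:R}
satisfies the assumption of (B), so $\Phi_\cP M(f)\neq0$. Now $M(f)$ is
contained in the sum of $M(\delta_L)$ and the modules of the other terms, and
$\Phi_\cP$ respects sums. Hence $\Phi_\cP M(\delta_L)\neq0$. The path has
$\min(n,3)$ types, and this completes the proof of Eq.~\eqref{eq:main}.

\section{Conclusions and outlook}
We have shown that the coupling between elliptic curves observed in
Ref.~\cite{ABMP} cannot be removed. Neither $I_8^{(4)}$ nor the $C_FT_F^2$ term
of the four-loop $\rho$ parameter is an algebraic function of eMPLs and
iterated integrals of modular forms. The terms with the most quark loops
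require genus zero, one and two at two, three and four loops, and genus three
at every higher order. None of the maximal cuts of the underlying necklaces has
genus above one, so maximal cuts alone can underestimate the genus that an
integral requires.

The curve $X$ indicates which functions to use instead. Each $\ell_q$ is the
logarithm of a rational function on $X$. By the shuffle product, $N_{jk}$ is
then a combination of iterated integrals of algebraic forms on $X$, of length
at most $j+k+2$. It would be useful to rewrite these in a standard basis of
higher-genus polylogarithms, such as that of Ref.~\cite{DHS}.

Our statements concern functions of $x$ and say nothing about the value at one
particular mass ratio. For the $\rho$ parameter they concern one colour factor
at each order. We have not computed the others, and so we have not excluded a
cancellation between colour factors once their $\mathrm{SU}(3)$ values are
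inserted. Finally, the proof of the criterion uses little more than the
independence of the monodromy groups of the curves. A natural next application
would be the coupled elliptic sectors of top-pair production \cite{ACW,MW}.

\end{document}
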